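# The Assouad spectrum of self-affine sponges and of carpets with overlapping columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji, Fraser, Kolossváry and Rutar computed the Assouad spectrum of planar Gatzouras–Lalley carpets. We compute it in every dimension, for a class containing all Gatzouras–Lalley and Barański sponges, and we determine the Assouad dimension of these sets. In the plane we obtain a closed formula that needs neither domination nor disjoint columns. We also construct a strongly separated self-affine set in $\mathbb R^3$ whose Assouad spectrum is not monotone, and we bound the number of phase transitions in terms of the number of maps.

## 1. Introduction

Let $N_r(E)$ be the least number of balls of radius $r$ that cover $E$. The Assouad spectrum [FY1] of a compact set $K\subset\mathbb R^d$ at $\theta\in(0,1)$ is

$$\dim_A^\theta K=\limsup_{R\to0}\frac{\log\sup_z N_r(K\cap B(z,R))}{\log(R/r)},\qquad r=R^{1/\theta}.$$

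It lies between the upper box dimension and the Assouad dimension $\dim_AK$.

### Known results

To my knowledge, the best results for diagonal self-affine sets are the following.

- **The plane.** Fraser and Yu [FY2] found the spectrum of Bedford–McMullen carpets. Banaji, Fraser, Kolossváry and Rutar [BFKR] found it for Gatzouras–Lalley carpets, where every rectangle is wider than it is tall and the columns do not overlap. In [BFKR, §2.5] they ask about Barański carpets, about sponges, and about bounds on the number of phase transitions.
- **Overlaps.** Fraser and Jordan [FJ] studied the Assouad dimension of homogeneous carpets with overlapping columns. Fraser and Rutar [FR] expressed the spectrum of dominated carpets through symbolic fibres, for $\theta$ near $1$, under asymptotically weak separation of the projection. They also allow overlaps in the plane.
- **Higher dimensions.** Huo [Huo] found the spectrum of Bedford–McMullen sponges in $\mathbb R^3$, and for small and large $\theta$ when $d>3$.
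- **Assouad dimension.** It is known for Barański carpets [Fr] and for sponges whose contraction ratios are ordered in the same way for every map [FH, DFSU, How]. Without that ordering, Fraser and Kolossváry [FK] treated self-affine measures and showed that these do not determine the Assouad dimension of the set.

### Setting

Let $D=\{1,\dots,d\}$. Let $K$ be the attractor of finitely many distinct maps

$$T_i(x)=(S_{i,1}(x_1),\dots,S_{i,d}(x_d)),\qquad i\in\mathcal I,$$

where $S_{i,k}$ is a similarity of ratio $\lambda_{i,k}\in(0,1)$ taking $[0,1]$ into itself.

For $A\subset D$ put $\pi_Ai=(S_{i,k})_{k\in A}$, which is a map of $\mathbb R^A$. Let $\mathcal I_A=\pi_A\mathcal I$, so that equal maps are counted once and $\mathcal I_\emptyset$ is a singleton. For $g\in\mathcal I_B$, the objects $\pi_Ag$ ($A\subset B$) and $\lambda_{g,k}$ ($k\in B$) are well defined. For $m\in\mathbb R_+^{\mathcal I}=[0,\infty)^{\mathcal I}$ put

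$$\chi_k(m)=\sum_i m(i)\log(1/\lambda_{i,k}).$$

Following Das and Simmons [DS], call the system **good** if, for every nonempty set of the form $A=\{k:\chi_k(m)<x\}$, distinct elements of $\mathcal I_A$ take $(0,1)^A$ to disjoint sets. All Bedford–McMullen, Gatzouras–Lalley and Barański sponges are good.

### New results

A **schedule** $\sigma$ is a labelling of $1,\dots,2d$ as $\alpha_1,\beta_1,\dots,\alpha_d,\beta_d$ with $\alpha_k<\beta_k$ for all $k$. It defines sets

$$A_j=\{k:j\le\alpha_k\}\subset B_j=\{k:j\le\beta_k\},\qquad 1\le j\le 2d.$$

For $A\subset B\subset D$ and $s,v\in\mathbb R^d$ put

$$Z_{A,B}(s,v)=\max_{f\in\mathcal I_A}\ \sum_{g\in\mathcal I_B,\ \pi_Ag=f}\ \prod_{k\in A}\lambda_{g,k}^{v_k}\prod_{k\in B\setminus A}\lambda_{g,k}^{s_k}.$$

Let $\Gamma_\sigma=\{(s,v):Z_{A_j,B_j}(s,v)\le1\text{ for all }j\}$. This is a nonempty convex subset of $\mathbb R^{2d}$ that does not depend on $\theta$.

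**Theorem A.** For every good system and every $\theta\in(0,1)$,

$$\dim_A^\theta K=\max_\sigma\ \inf_{(s,v)\in\Gamma_\sigma}\ \sum_{k=1}^d\Big(s_k+\frac{\theta}{1-\theta}\,v_k\Big).$$

Some of the infima may equal $-\infty$. The support functions of the sets $\Gamma_\sigma$ take the place of the concave conjugate in [BFKR].

For the Assouad dimension, group the coordinates into *classes*, putting $k$ and $l$ together when $\lambda_{i,k}=\lambda_{i,l}$ for all $i$. Write $\lambda_{g,C}$ and $\chi_C$ for the common values on a class $C$. Call an ordering $C_1,\dots,C_{d'}$ of the classes **realisable** if there are nonzero $m_j\in\mathbb R_+^{\mathcal I}$ with

$$\chi_{C_j}(m_1+\dots+m_j)=1\qquad(1\le j\le d').$$

For $A$ disjoint from $C$, let $\Delta(C\mid A)$ be the maximum over $f\in\mathcal I_A$ of the solution $t$ of $\sum_{g\in\mathcal I_{A\cup C},\,\pi_Ag=f}\lambda_{g,C}^t=1$.

**Theorem B.** For every good system,

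$$\dim_AK=\max_{\text{realisable orderings}}\ \sum_{j=1}^{d'}\Delta(C_j\mid C_{j+1}\cup\dots\cup C_{d'}).$$

Moreover $\dim_A^\theta K=\dim_AK$ for all $\theta$ close to $1$.

Now let $d=2$. Write $a_i=\lambda_{i,1}$, $b_i=\lambda_{i,2}$ and $S_i=S_{i,1}$, and extend this notation to words. Let $E_k$ be the projection of $K$ to the $k$th axis. It is self-similar, so $\gamma_k=\dim_BE_k$ exists [Fa]. Define $t_1$ and $\kappa_1$ by

$$\sum_ia_i^{\gamma_1}b_i^{t_1}=1,\qquad \kappa_1=\max\Big\{1,\ \max_i\frac{\log b_i}{\log a_i}\Big\}.$$

A **column** $\mathcal C$ is an equivalence class of nonempty words under the relation $S_u=S_{u'}$. Its words have a common width $a_{\mathcal C}$, so it is finite and prefix-free. Put

$$P_1(t)=\sup_{\mathcal C}\frac{\log^+\sum_{u\in\mathcal C}b_u^t}{\log(1/a_{\mathcal C})},\qquad 
G_1(\theta)=\gamma_1+\min_{t\ge t_1}\Big\{t+\frac{\theta}{1-\theta}\Big(1-\frac1{\kappa_1}\Big)P_1(t)\Big\}.$$

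Define $t_2,\kappa_2,P_2,G_2$ by exchanging the coordinates. If $\mathcal I_{\{1\}}$ generates its semigroup freely, then every column is a product of first-level columns, and the supremum is a maximum over those.

We use two standard conditions on a system of similarities of the line.

- *Exponential separation* [Hoc]: there is $c>0$ such that, for infinitely many $n$, distinct words of length $n$ with equal slopes have translation parts at least $c^n$ apart. This implies freeness.
- *Asymptotically weak separation*: stop words when their ratio first becomes at most $\delta$. Among the resulting distinct maps, at most $\delta^{-o(1)}$ take $[0,1]$ to an interval meeting a given interval of length $\delta$, uniformly in that interval.

The open set condition implies both conditions. The first allows similarity dimension greater than $1$, and the second allows exact overlaps.

**Theorem C.** Let $d=2$, and suppose the rectangles $T_i((0,1)^2)$ are disjoint. Then

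$$\dim_A^\theta K\ge\max\{G_1(\theta),G_2(\theta)\}\qquad(0<\theta<1).$$

Equality holds if, for each $k$ with $\kappa_k>1$, the system $\mathcal I_{\{k\}}$ is exponentially separated or asymptotically weakly separated.

In particular, equality holds for all Barański carpets. For Gatzouras–Lalley carpets this is the main theorem of [BFKR] (see §5.4).

The functions $G_k$ are non-decreasing. General compact sets can have non-monotone spectra [FY1, Ru], but I know of no earlier self-affine example.

**Theorem D.** There is a strongly separated Barański sponge $K\subset\mathbb R^3$, generated by six maps, with $\dim_A^{2/5}K>\dim_A^{1/2}K$.

The last result answers the finiteness question in [BFKR, §2.5.2].

**Corollary E.** The spectrum of a good system with $n$ maps is analytic outside a finite set whose size is bounded in terms of $d$ and $n$. For Gatzouras–Lalley carpets the size is at most $n^2-n+2$.

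### Sources of the ideas

Approximate cubes with varying orderings appear in [FK]. Counting by types on consecutive blocks comes from [Ko], and its combination with Lagrange duality from [BFKR]. Section 4 is inspired by the time-dependent Bernoulli measures of [DS]. The use of Frostman exponents of projected measures follows [FJ].

Here the dual variables also serve as weights on a tree, which gives the upper bound in Theorem A directly. Fixing a schedule makes the optimisation concave, so this bound is sharp.

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on the system and on fixed parameters, but never on scales or locations.

## 2. Preliminaries

### 2.1 Entropy

For $m\in\mathbb R_+^{\mathcal I}$ and $g\in\mathcal I_B$, write $m(g)=\sum_{\pi_Bi=g}m(i)$ and $|m|=\sum_im(i)$. For $A\subset B$ put

$$H_{B|A}(m)=\sum_{g\in\mathcal I_B}m(g)\log\frac{m(\pi_Ag)}{m(g)},$$

omitting terms with $m(g)=0$. This is $|m|$ times a conditional entropy. It is continuous, concave and positively homogeneous, and $0\le H_{B|A}(m)\le|m|\log\#\mathcal I$. It obeys the chain rule $H_{B'|A}=H_{B'|B}+H_{B|A}$ for $A\subset B\subset B'$. We use two standard facts.

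**(G) Gibbs' inequality.** Let $w:\mathcal I_B\to(0,\infty)$. Then

$$H_{B|A}(m)+\sum_gm(g)\log w(g)\le0\ \text{ for all }m
\iff\sum_{\pi_Ag=f}w(g)\le1\ \text{ for all }f\in\mathcal I_A.$$

Indeed, by Jensen's inequality the fibre over $f$ contributes at most $m(f)\log\sum_{\pi_Ag=f}w(g)$. Equality holds when $m(g)$ is proportional to $w(g)$ on that fibre.

**(T) Counting by types.** Let $u$ be a word containing $m(i)$ copies of each letter $i$. The number of rearrangements of $\pi_Bu$ whose $\pi_A$-image is $\pi_Au$ equals $\prod_fm(f)!/\prod_gm(g)!$. This lies between $(|m|+1)^{-\#\mathcal I}e^{H_{B|A}(m)}$ and $e^{H_{B|A}(m)}$.

### 2.2 Cubes

For $\omega\in\mathcal I^{\mathbb N}$ and $x>0$ put

$$X_k(n)=\sum_{j\le n}\log(1/\lambda_{\omega_j,k}),\qquad L_k(x)=\min\{n:X_k(n)\ge x\},$$

$$U_n(x)=\{k:n\le L_k(x)\}=\{k:X_k(n-1)<x\}.$$

Then $X_k(L_k(x))=x+O(1)$.

The **$x$-cube** of $\omega$ is the set of sequences whose $k$th components agree with those of $\omega$ up to position $L_k(x)$, for every $k$. The numbers $L_k(x)$ are constant on an $x$-cube. The $x$-cubes partition $\mathcal I^{\mathbb N}$, and the $y$-cubes refine them when $y>x$.

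A cube is determined by its **code**, the sequence $(\pi_{U_n(x)}\omega_n)$ for $n\le\max_kL_k(x)$. The first $n-1$ terms of the code determine $U_n(x)$, because they determine $X_k(n-1)$ for every $k\in U_{n-1}(x)$. In particular, the codes of the $x$-cubes form a prefix-free family.

Let $M(x,y)$ be the largest number of $y$-cubes contained in one $x$-cube.

**Lemma 1.** For a good system and $0<x<y$, we have $\sup_zN_{e^{-y}}(K\cap B(z,e^{-x}))\asymp M(x,y)$.

*Proof.* Associate to the $x$-cube of $\omega$ the box

$$\prod_k S_{\omega_1,k}\circ\dots\circ S_{\omega_{L_k(x)},k}([0,1]).$$

Its sides are $\asymp e^{-x}$, and it contains the points of $K$ coded by the cube.

Take two distinct $x$-cubes, containing $\omega$ and $\omega'$. Let $n$ be the first position at which their codes differ. The set $A=U_n(x)$ is the same for both. It equals $\{k:\chi_k(m)<x\}$, where $m$ counts the letters of $\omega_1\cdots\omega_{n-1}$.

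The projection of the first box to $\mathbb R^A$ lies in $\pi_A\omega_1\circ\dots\circ\pi_A\omega_n([0,1]^A)$, and likewise for the second. The first $n-1$ maps agree and the last ones differ. By goodness, the boxes have disjoint interiors.

Hence a ball of radius $e^{-x}$ meets $O(1)$ boxes of $x$-cubes. Applying this at both levels $x$ and $y$ proves the lemma. ∎

### 2.3 The schedule of a cube

Given $x<y$ and a $y$-cube, list the $2d$ numbers $L_k(x),L_k(y)$ as $n_1\le\dots\le n_{2d}$. Break ties by a fixed rule that puts $L_k(x)$ before $L_k(y)$. This assigns to the cube a schedule with $n_{\alpha_k}=L_k(x)$ and $n_{\beta_k}=L_k(y)$.

Set $n_0=0$, and call the positions $n_{j-1}<n\le n_j$ the $j$th **block**. On this block,

$$U_n(x)=A_j,\qquad U_n(y)=B_j.\tag{1}$$

## 3. Proof of Theorem A

### Upper bound

Fix an $x$-cube $Q$, a level $y>x$, a schedule $\sigma$, and $(s,v)\in\Gamma_\sigma$. Form the tree of prefixes of the codes of those $y$-cubes in $Q$ that have schedule $\sigma$. Its leaves correspond to these cubes. Give an edge labelled $g$ at position $n$ the weight

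$$\prod_{k\in U_n(x)}\lambda_{g,k}^{v_k}\prod_{k\in U_n(y)\setminus U_n(x)}\lambda_{g,k}^{s_k}.$$

Consider a non-leaf vertex at depth $n-1$. The vertex determines $U_n(y)$, and $Q$ determines both $U_n(x)$ and $\pi_{U_n(x)}g$. By (1), the outgoing weights sum to at most $Z_{A_j,B_j}(s,v)\le1$ for some $j$. Therefore the products of the weights along the paths from the root to the leaves sum to at most $1$.

Each such product equals

$$\exp\Big(-\sum_k\big[v_kX_k(L_k(x))+s_k\big(X_k(L_k(y))-X_k(L_k(x))\big)\big]\Big).$$

Since $X_k(L_k(x))=x+O(1)$, and similarly for $y$, the number of leaves is

$$\lesssim\exp\Big(x\sum_kv_k+(y-x)\sum_ks_k\Big).$$

Take $x=\theta y$, sum over the finitely many schedules, and apply Lemma 1. The point $(s,v)$ can be chosen separately for each schedule, so the upper bound follows.

### Duality

Fix $\sigma$. For $\xi,\zeta\in\mathbb R^d$, let $W_\sigma(\xi,\zeta)$ be the supremum of $\sum_jH_{B_j|A_j}(m_j)$ over $m_1,\dots,m_{2d}\in\mathbb R_+^{\mathcal I}$ satisfying

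$$\sum_{j\le\alpha_k}\chi_k(m_j)=\xi_k,\qquad\sum_{\alpha_k<j\le\beta_k}\chi_k(m_j)=\zeta_k\qquad(k\in D).\tag{2}$$

Here $\sup\emptyset=-\infty$.

Some $k$ has $\beta_k=2d$, and for this $k$ the constraints give $\sum_j|m_j|\lesssim\xi_k+\zeta_k$. By compactness, the supremum is attained whenever (2) is solvable, $W_\sigma$ is upper semicontinuous, and $W_\sigma(0,0)=0$. It is also concave and positively homogeneous. Such a function is the infimum of the linear functions that majorise it [Ro, Theorem 13.2].

The linear function $v\cdot\xi+s\cdot\zeta$ majorises $W_\sigma$ exactly when, for all $j$ and all $m$,

$$H_{B_j|A_j}(m)\le\sum_{k\in A_j}v_k\chi_k(m)+\sum_{k\in B_j\setminus A_j}s_k\chi_k(m).$$

By (G), this says that $(s,v)\in\Gamma_\sigma$. Writing $\mathbf 1=(1,\dots,1)$, we obtain

$$W_\sigma(\theta\mathbf 1,(1-\theta)\mathbf 1)=\inf_{\Gamma_\sigma}\sum_k\big((1-\theta)s_k+\theta v_k\big).$$

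It remains to prove that

$$(1-\theta)\dim_A^\theta K\ge W_\sigma(\theta\mathbf 1,(1-\theta)\mathbf 1).\tag{3}$$

### Lower bound

Let $(m_j)$ satisfy (2) with $\xi=\theta\mathbf 1$ and $\zeta=(1-\theta)\mathbf 1$. For large $y$, let $u_j$ be a word with $\lfloor y\,m_j(i)\rfloor$ copies of each letter $i$. Let $n_j$ be the length of $u_1\cdots u_j$.

Consider the sequences beginning with $u_1'\cdots u_{2d}'$, where $u_j'$ is a rearrangement of $u_j$ with $\pi_{A_j}u_j'=\pi_{A_j}u_j$. For a constant $c$, all of them satisfy

$$X_k(n_{\alpha_k})\ge\theta y-c,\qquad X_k(n_{\beta_k})\le y.$$

The first inequality gives $L_k(\theta y-c)\le n_{\alpha_k}$, so these sequences all lie in one $(\theta y-c)$-cube. The second gives $L_k(y)\ge n_{\beta_k}$, so the $y$-cube of such a sequence determines every $\pi_{B_j}u_j'$. By (T) and continuity of entropy,

$$\log M(\theta y-c,y)\ge y\sum_jH_{B_j|A_j}(m_j)-o(y).$$

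A ball of radius $e^{c-\theta y}$ is covered by $O(1)$ balls of radius $e^{-\theta y}$. Lemma 1 now gives (3). ∎

## 4. Proof of Theorem B

Let $\Delta^*$ be the maximum in the statement. Realisable orderings exist: use suitable multiples of one vector $m$ whose values $\chi_C(m)$ are distinct. By (G),

$$H_{A\cup C|A}(m)\le\Delta(C\mid A)\,\chi_C(m),\tag{4}$$

with equality for some $m\ne0$.

### Lower bound

Take a maximising ordering, realised by $m_1,\dots,m_{d'}$. Choose $q_j$ with $\chi_{C_j}(q_j)=1$ giving equality in (4) for $C=C_j$ and $A=\bigcup_{l>j}C_l$. For $\varepsilon=1-\theta$, consider the triangular linear system

$$\chi_{C_j}\Big(\sum_{l<j}(\rho_lm_l+\varepsilon q_l)+\rho_jm_j\Big)=1-\varepsilon\qquad(1\le j\le d').$$

Its diagonal coefficients are positive, and its solution at $\varepsilon=0$ is $\rho_j=1$. So all $\rho_j$ are positive for small $\varepsilon$.

Take a schedule that lists the $\alpha_k$ for $k\in C_1$, then the $\beta_k$ for $k\in C_1$, then does the same for $C_2$, and so on. Assign $\rho_jm_j$ to the first $\alpha$-index of $C_j$, assign $\varepsilon q_j$ to the first $\beta$-index of $C_j$, and assign $0$ to all other indices. These vectors satisfy (2) with $\xi=\theta\mathbf 1$ and $\zeta=\varepsilon\mathbf 1$, and their total entropy is $\varepsilon\Delta^*$. By (3), $\dim_A^\theta K\ge\Delta^*$ for all $\theta$ near $1$.

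### Upper bound

Put $h=y-x$. By Lemma 1, it suffices to show that $M(x,y)\lesssim(1+h)^ce^{\Delta^*h}$ for some constant $c$.

Fix an $x$-cube $Q$. For each $y$-cube in $Q$, record its schedule, the numbers $n_j$, and the letter counts of its code on each block with $A_j\ne B_j$. The numbers $L_k(x)$ are fixed by $Q$, and $L_k(y)-L_k(x)=O(1+h)$. Blocks with $A_j\neq B_j$ therefore have length $O(1+h)$, and the number of possible records is bounded by a polynomial in $1+h$.

Choose $\omega$ in a $y$-cube with a given record, and let $m_j$ count its letters on block $j$. On blocks with $A_j=B_j$ the code is determined by $Q$. By (T), at most $\exp\sum_jH_{B_j|A_j}(m_j)$ cubes have this record. So it suffices to prove

$$\sum_jH_{B_j|A_j}(m_j)\le\Delta^*h+O(1).\tag{5}$$

The linear functionals $\chi_C$ are pairwise distinct. After an arbitrarily small perturbation, we may therefore assume for each $j$ that $m_j\ne0$ and that the numbers $\chi_C(m_j)$ are distinct. We still have

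$$\chi_k(m_1+\dots+m_{\alpha_k})=x+O(1),\qquad\chi_k(m_1+\dots+m_{\beta_k})=y+O(1).\tag{6}$$

Let $\Phi(t)$, $t\ge0$, be the polygonal path through $0,\ m_1,\ m_1+m_2,\dots$, continued in its last direction and parametrised so that $|\Phi(t)|=t$. The function $Y_C=\chi_C\circ\Phi$ is increasing, with slopes bounded away from $0$ and $\infty$. Let $\tau_C$ be its inverse, and put

$$U(t,z)=\bigcup\{C:Y_C(t)<z\}.$$

By (6), for $k\in C$ the times $\tau_C(x)$ and $\tau_C(y)$ are within $O(1)$ of the ends of segments $\alpha_k$ and $\beta_k$. Thus $(U(t,x),U(t,y))=(A_j,B_j)$ on the $j$th segment, outside a set of times of measure $O(1)$. It follows that

$$\sum_jH_{B_j|A_j}(m_j)\le\int_0^\infty H_{U(t,y)|U(t,x)}(\Phi'(t))\,dt+O(1).$$

The functions $Y_C$ have distinct slopes on each segment, so their values are distinct for all but finitely many $t$. At such a time, pass from $U(t,x)$ to $U(t,y)$ by adding classes in increasing order of $Y_C(t)$. The set present just before $C$ is added is $U(t,Y_C(t))$. By the chain rule and (4), the integral is at most

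$$\sum_C\int_{\tau_C(x)}^{\tau_C(y)}\Delta\big(C\mid U(t,Y_C(t))\big)\,Y_C'(t)\,dt=\int_x^y\sum_C\Delta\big(C\mid U(\tau_C(z),z)\big)\,dz.$$

For all but finitely many $z$, the times $\tau_C(z)$ are distinct. Order the classes by these times. The successive increments of $\Phi$ up to these times, divided by $z$, show that this ordering is realisable. Moreover $U(\tau_C(z),z)$ is the union of the classes that come after $C$. So the last integrand is at most $\Delta^*$, which proves (5). ∎

## 5. Proof of Theorem C

Write $F\lessapprox F'$ if $F\le c_\eta r^{-\eta}F'$ for every $\eta>0$, where $r$ is the small scale. Write $F\approx F'$ if this holds in both directions. For a word $u$, its *rectangle* is $T_u([0,1]^2)$. Rectangles of words in a prefix-free set have disjoint interiors.

We repeatedly use the following consequence of comparing areas. A $\xi\times\zeta$ rectangle meets only $O(1)$ members of a family of axis-parallel rectangles with disjoint interiors, widths $\gtrsim\xi$ and heights $\gtrsim\zeta$.

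### 5.1 Two covering lemmas

Let $N(\xi,\zeta)$ be the least number of $\xi\times\zeta$ rectangles covering $K$. The case $\xi=\zeta$ of the next lemma is the box dimension formula of Feng and Wang [FW].

**Lemma 2.** We have $t_1\le\gamma_2$ and $t_2\le\gamma_1$. For $r\le\xi,\zeta\lesssim1$,

$$N(\xi,\zeta)\approx\xi^{-\gamma_1}\zeta^{-t_1}+\xi^{-t_2}\zeta^{-\gamma_2}.$$

*Proof.* Let $\mathcal S$ consist of the words stopped as soon as $a_u\le\xi$ or $b_u\le\zeta$. For $u\in\mathcal S$, both $a_u/\xi$ and $b_u/\zeta$ are $\gtrsim1$, and one of them is at most $1$. Covering $T_uK$ therefore amounts to covering one of its two projections. Hence

$$N(\xi,\zeta)\approx\sum_{u\in\mathcal S}(a_u/\xi)^{\gamma_1}(b_u/\zeta)^{\gamma_2}.\tag{7}$$

Take $\xi=\zeta=r$. Since $K\subset E_1\times E_2$, we get $\sum_{\mathcal S}a_u^{\gamma_1}b_u^{\gamma_2}\lessapprox1$. These words have length $\gtrsim\log(1/r)$, which forces $\sum_ia_i^{\gamma_1}b_i^{\gamma_2}\le1$. Thus $t_1\le\gamma_2$ and $t_2\le\gamma_1$.

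It follows that each term of (7) is comparable to

$$(a_u/\xi)^{\gamma_1}(b_u/\zeta)^{t_1}+(a_u/\xi)^{t_2}(b_u/\zeta)^{\gamma_2}.$$

Now sum, using $\sum_{\mathcal S}a_u^{\gamma_1}b_u^{t_1}=\sum_{\mathcal S}a_u^{t_2}b_u^{\gamma_2}=1$. ∎

The function $P_1$ is non-negative, non-increasing and convex. It is finite, and hence continuous: if $\sum_ia_i^qb_i^t=1$, then prefix-freeness gives $\sum_{u\in\mathcal C}b_u^t\le a_{\mathcal C}^{-q}$.

The rectangles of a column have the same horizontal projection. Their vertical maps therefore satisfy the open set condition, and they generate a subset of $E_2$. So $\sum_{u\in\mathcal C}b_u^{\gamma_2}\le1$ for every column, that is,

$$P_1(\gamma_2)=0.\tag{8}$$

We need the following form of Shmerkin's theorem [Sh, Theorem 6.6 and Lemma 1.7].

**(S)** Let $\mu$ be a self-similar measure for an exponentially separated system on $\mathbb R$, with ratios $a_f$ and positive weights $p_f$. If $\alpha\le1$ and $p_f\le a_f^\alpha$ for all $f$, then $\mu(J)\le|J|^{\alpha-o(1)}$ uniformly over intervals $J$ as $|J|\to0$.

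Let $\Lambda_\delta$ consist of the words over $\mathcal I$ stopped as soon as $a_u\le\delta$.

**Lemma 3.** Suppose $\mathcal I_{\{1\}}$ is exponentially separated or asymptotically weakly separated. Let $J$ be an interval of length $\delta\in[r,1)$.

(a) For each fixed $t\ge t_1$,
$$\sum_{u\in\Lambda_\delta,\ S_u([0,1])\cap J\ne\emptyset}b_u^t\lessapprox\delta^{-P_1(t)}.$$

(b) If $r/\delta\le\varepsilon\le1$, then $N_{\varepsilon\delta}(E_1\cap J)\lessapprox\varepsilon^{-\gamma_1}$.

*Proof.* First assume asymptotically weak separation. The words in (a) belong to $\lessapprox1$ columns, each of width $\asymp\delta$, and (a) follows. Also $E_1\cap J$ is covered by $\lessapprox1$ copies of $E_1$ scaled by at most $\delta$, and (b) follows.

Now assume exponential separation. For (a), define $q$ by $\sum_ia_i^qb_i^t=1$, so that $q\le\gamma_1\le1$. Let $\mu$ be the probability measure with $\mu=\sum_ia_i^qb_i^t\,S_i\mu$. The total weight of $f\in\mathcal I_{\{1\}}$ is at most $a_f^{q-P_1(t)}$. Let $3J$ be the concentric interval of length $3\delta$. Summing over the words in (a) and using (S), we obtain

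$$\delta^q\sum b_u^t\asymp\sum a_u^qb_u^t\le\mu(3J)\lessapprox\delta^{q-P_1(t)}.$$

For (b), let $q_0$ be the similarity dimension of $\mathcal I_{\{1\}}$, and apply (S) to the weights $a_f^{q_0}$. If $q_0>1$, we get $\gamma_1=1$, and (b) is trivial. If $q_0\le1$, each stopped word over $\mathcal I_{\{1\}}$ has weight $\asymp\delta^{q_0}$, so only $\delta^{-o(1)}$ of their intervals meet $J$. This is asymptotically weak separation, as observed in [BF], and the first case applies. ∎

For the rest of this section put

$$r=R^{1/\theta},\qquad\varepsilon=r/R,\qquad\nu=\frac\theta{1-\theta}\Big(1-\frac1{\kappa_1}\Big).$$

Then $\varepsilon^\nu=R^{1-1/\kappa_1}$.

### 5.2 Upper bound

Stop words $w$ as soon as $\min(a_w,b_w)\le R$. A square of side $R$ meets $O(1)$ of their rectangles, so it suffices to treat one $w$. By symmetry, assume $b_w\le a_w$. Then $b_w\le R$ and $a_w\le R^{1/\kappa_1}$.

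After applying $T_w^{-1}$, it suffices to cover $K\cap(J\times[0,1])$ by $\varepsilon\delta\times\varepsilon$ rectangles, where $J$ is an interval of length

$$\delta=R/a_w\ge\varepsilon^\nu.$$

If $\delta\ge1$, then $N(\varepsilon,\varepsilon)$ rectangles suffice. Lemma 2 gives the required bound, because $\gamma_k+t_k\le G_k(\theta)$.

So assume $\delta<1$. Then $\kappa_1>1$, and Lemma 3 is available. Let $\mathcal U$ consist of the words $u$ that are stopped as soon as $a_u\le\delta$ or $b_u\le\varepsilon$, and for which $S_u([0,1])$ meets $J$.

Each $u\in\mathcal U$ lies in $\Lambda_{\delta'}$ for some $\delta'\gtrsim\delta$ that is a positive integer power of $\max_ia_i$. There are $O(\log(1/r))$ such powers, and $J$ is covered by $O(1)$ intervals of length $\delta'$. Since $P_1\ge0$, Lemma 3(a) gives

$$\sum_{u\in\mathcal U}b_u^t\lessapprox\delta^{-P_1(t)}\le\varepsilon^{-\nu P_1(t)}\qquad(t\ge t_1).\tag{9}$$

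We now cover the part of $T_uK$ lying over $J$, for each $u\in\mathcal U$.

- If $b_u\le\varepsilon$, then $b_u\asymp\varepsilon$. This part has height at most $\varepsilon$ and projects into $E_1\cap J$. By Lemma 3(b), $\lessapprox\varepsilon^{-\gamma_1}$ rectangles suffice.
- If $b_u>\varepsilon$, then $a_u\le\delta$, and $N(\varepsilon,\varepsilon/b_u)$ rectangles suffice.

By Lemma 2, in both cases and for any fixed $t\ge t_1$, the number needed is

$$\lessapprox\varepsilon^{-\gamma_1}(b_u/\varepsilon)^t+\varepsilon^{-t_2}(b_u/\varepsilon)^{\gamma_2}.$$

Sum over $u$, applying (9) at $t$ and at $\gamma_2\geq t_1$. By (8), the total is

$$\lessapprox\varepsilon^{-\gamma_1-t-\nu P_1(t)}+\varepsilon^{-\gamma_2-t_2}.$$

Choosing the minimising $t$ gives $\dim_A^\theta K\le\max\{G_1(\theta),G_2(\theta)\}$.

### 5.3 Lower bound

This part uses no hypothesis on the projections. By symmetry, it suffices to show that $\dim_A^\theta K\ge G_1(\theta)$. If $\kappa_1=1$, then $G_1=\gamma_1+t_1\le\dim_BK$ by Lemma 2. So assume $\kappa_1>1$, which gives $\nu>0$.

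For a finite family $\mathcal F$ of columns, define $P_{\mathcal F}$ like $P_1$ but using only the columns in $\mathcal F$. As $\mathcal F$ exhausts the columns, $P_{\mathcal F}\to P_1$ uniformly on $[t_1,\infty)$, by Dini's theorem and (8). It therefore suffices to prove the bound with $P_{\mathcal F}$ in place of $P_1$.

Regard the words in these columns as the letters of a new alphabet $\mathcal J$. Define $\chi_1$, $\chi_2$ and $H=H_{\{1,2\}|\{1\}}$ on $\mathbb R_+^{\mathcal J}$ as before. We claim that

$$\max\big\{H(m)+t_1(1-\chi_2(m)):\chi_1(m)\le\nu,\ \chi_2(m)\le1\big\}=\min_{t\ge t_1}\{t+\nu P_{\mathcal F}(t)\}.\tag{10}$$

The objective on the left is concave, and $m=0$ satisfies both constraints strictly. By Lagrange duality, the left side equals

$$\min_{v\ge0,\ t\ge t_1}\ \sup_m\ \big\{t+v\nu+H(m)-v\chi_1(m)-t\chi_2(m)\big\}.$$

By (G) and homogeneity, the supremum is $t+v\nu$ if $v\ge P_{\mathcal F}(t)$, and is $+\infty$ otherwise. This proves (10).

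Let $m$ be a maximiser in (10). Apply (T) with the entries of $m\log(1/\varepsilon)$ rounded down. We obtain $\gtrapprox\varepsilon^{-H(m)}$ words $u$ that follow one fixed sequence of columns and satisfy

$$a_u\asymp\varepsilon^{\chi_1(m)},\qquad b_u\asymp\varepsilon^{\chi_2(m)}.$$

They all have the same map $S_u$. Since columns are prefix-free, these are distinct words over $\mathcal I$ and form a prefix-free set.

Choose a letter $i$ with $b_i=a_i^{\kappa_1}$, and let $w$ be its shortest power with $b_w\le R$. Then $b_w\asymp R$ and $a_w\asymp R\varepsilon^{-\nu}$. Put $F=\bigcup_uT_{wu}K\subset K$.

The rectangles of the words $wu$ have disjoint interiors. By the constraints in (10), they have a common width $\rho\gtrsim R$, and their heights are $\asymp r\varepsilon^{\chi_2(m)-1}\gtrsim r$. Lemma 2 gives

$$N_r(F)\gtrapprox\varepsilon^{-H(m)}\,(\rho/r)^{\gamma_1}\,\varepsilon^{-t_1(1-\chi_2(m))}.$$

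On the other hand, $F$ has height at most $R$ and projects onto a copy of $E_1$ scaled by $\rho$. Hence $N_R(F)\lessapprox(\rho/R)^{\gamma_1}$. By pigeonholing, some ball $B$ of radius $R$ satisfies

$$N_r(K\cap B)\gtrapprox\varepsilon^{-\gamma_1-H(m)-t_1(1-\chi_2(m))}.$$

Together with (10), this completes the proof. ∎

### 5.4 The Gatzouras–Lalley case

Suppose $b_i\le a_i$ for all $i$. Then $\kappa_2=1$. Since $t_1\le\gamma_2$,

$$\sum_ia_i^{\gamma_1+t_1-\gamma_2}b_i^{\gamma_2}\le\sum_ia_i^{\gamma_1}b_i^{t_1}=1.$$

Hence $G_2=\gamma_2+t_2\le\gamma_1+t_1\le G_1$.

For a Gatzouras–Lalley carpet, in the notation of [BFKR], we have $t_1=t_{\min}$ and $\nu=1/\phi(\theta)$. Also $P_1=-\tau$ on $[t_{\min},t_{\max}]$, and $P_1=0$ beyond $t_{\max}$. Thus $G_1=\gamma_1+\tau^*(\phi(\theta))/\phi(\theta)$, which is their formula.

## 6. Proof of Theorem D

Take two *wide* maps and four *narrow* maps:

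$$(x,y,z)\mapsto\Big(\frac{x+3i}4,\ 2^{-20}y,\ 2^{-40}z\Big),\qquad i\in\{0,1\},$$

$$(x,y,z)\mapsto\Big(2^{-100}x+\frac12,\ 2^{-20}y+\frac j2,\ 2^{-40}z+\frac k2\Big),\qquad j,k\in\{0,1\}.$$

In each coordinate, distinct maps take $[0,1]$ to disjoint intervals. So this is a strongly separated Barański sponge, and Lemma 1 applies. In this section we define cubes using logarithms to base $2$, and $n$ is a large multiple of $1000$. Restricting to such $n$ changes the scales only by bounded factors.

**The case $\theta=2/5$.** Consider the sequences that begin with $0.1n$ copies of one fixed wide map, then have $0.018n$ arbitrary narrow maps, and then have $1.5n$ arbitrary wide maps. Their stopping times $(L_1,L_2,L_3)$ are

$$(0.118n,\ 0.1n,\ 0.05n)\ \text{ at level }2n,\qquad(1.618n,\ 0.25n,\ 0.125n)\ \text{ at level }5n.$$

The narrow maps share their first component, so all these sequences lie in one $2n$-cube. Since $0.118<0.125$, different choices give different $5n$-cubes. Therefore

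$$M(2n,5n)\ge4^{0.018n}\,2^{1.5n}=2^{1.536n},$$

and $\dim_A^{2/5}K\ge1.536/3=0.512$.

**The case $\theta=1/2$.** Fix an $n$-cube $Q$ and count the $2n$-cubes inside it. For every sequence,

$$L_3(2n)=n/20=L_2(n),\qquad L_2(2n)=n/10.$$

The cubes with $L_1(2n)\le n/10$ have codes of length $n/10$. There are at most $6^{n/10}<2^{0.3n}$ of them.

For the remaining cubes, every term of the code records the first component. Because $L_3(2n)=L_2(n)$, at each position at most one of the other two components is recorded without being fixed by $Q$. So, given its first component, a term has at most two possible values if that component is narrow, and one if it is wide.

The word of first components consists of the word fixed by $Q$, followed by a word $u$. The fixed word has at most $n/100+1$ narrow letters. The possible words $u$ form a prefix-free set and have ratios $a_u\asymp2^{-n}$. Let $k(u)$ be the number of narrow letters in $u$. For $s=0.501$,

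$$2\cdot4^{-s}+2\cdot2^{-100s}=2^{-0.002}+2^{-49.1}<1.$$

Hence $\sum_u2^{k(u)}a_u^s\le1$, and so $\sum_u2^{k(u)}\lesssim2^{0.501n}$. Altogether,

$$M(n,2n)\lesssim2^{0.3n}+2^{0.01n}\,2^{0.501n}.$$

Thus $\dim_A^{1/2}K\le0.511<0.512\le\dim_A^{2/5}K$. ∎

## 7. Proof of Corollary E

Given $d$ and $n$, there are finitely many patterns of coincidences among the maps $S_{i,k}$. For each pattern, the formula in Theorem A is a function of $((\lambda_{i,k}),\theta)$ that is first-order definable in the real exponential field. Every such function is analytic on each cell of a finite analytic cell decomposition of its domain [DM]. With the ratios fixed, each cell meets the $\theta$-axis in an open interval, a point, or not at all. This proves the first claim.

For a Gatzouras–Lalley carpet, let the $j$th first-level column have $n_j$ maps and width $a_j$. Put $F_j(t)=\sum b_i^t$, summed over that column, and $\psi_j=\log F_j/\log a_j$. By [BFKR, §2.2], if $\min_j\psi_j$ has $p$ analytic pieces on $[t_{\min},t_{\max}]$, then the spectrum has at most $2p$ non-analytic points.

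The function $F_jF_l\,(\psi_j-\psi_l)'$ is a linear combination of at most $n_jn_l$ real exponentials. So it either vanishes identically or has at most $n_jn_l-1$ real zeros. By Rolle's theorem, $\psi_j-\psi_l$ either vanishes identically or has at most $n_jn_l$ zeros. Hence

$$p\le1+\sum_{j<l}n_jn_l\le1+\binom n2,$$

and $2p\le n^2-n+2$. ∎
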